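\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\begin{center}
{\bf\LARGE Fano schemes of lines on singular cubic hypersurfaces and Hilbert squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Let $X$ be a cubic hypersurface of dimension $n$ whose singular locus contains no line and no point where the Hessian has rank at most one. We prove that the Fano scheme of lines on $X$ is locally isomorphic to the Hilbert scheme of two points on a hypersurface in a smooth $(n-1)$-fold, whose singularities are those of a polar variety of $X$. This holds in every characteristic and in families. For complex cubics of dimension at least three, we show that both conditions on $X$ are necessary. The case of complex fourfolds with simple singularities and without planes is due to Yamagishi.
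\end{abstract}

\section{Introduction}\label{s1}

The lines on a smooth complex cubic fourfold $X$ are parametrized by an irreducible holomorphic symplectic fourfold $F(X)$ \cite{BD}. When $X$ acquires simple singularities, $F(X)$ becomes a singular symplectic variety \cite{Le}, and one would like to read off its singularities from those of $X$. Hassett \cite[Lem.~6.3.1]{Ha} studied the case of a node. Yamagishi \cite{Y1} allowed all simple singularities, under the assumption that $X$ contains no plane. He proved that every germ of $F(X)$ is a germ of $\Hilb^2(\Gamma)$, where $\Gamma$ is a surface with the same ADE-types as $X$. His proof goes through symplectic resolutions and moduli of stable objects on $K3$ surfaces, which confines it to simple singularities in dimension four. Later work concerns transversal ADE-singularities and cyclic cubic fourfolds \cite{He,BHS,BCL}.

In this article we determine the exact range of this phenomenon. Let $X$ be a cubic hypersurface of any dimension $n\ge2$. It may contain planes, and its singularities need be neither simple nor isolated. The role of $\Gamma$ is played by the intersection of $X$ with two general polar quadrics. Let $\ell\subset X$ be a line not contained in $\Sing(X)$, and assume that the Hessian has rank at least two at the singular points on $\ell$. Then $\xi=\ell\cap\Sing(X)$ is a subscheme of $\Gamma$ of length $m\le 2$, and we prove that
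$$(F(X),\ell)\cong(\Hilb^m(\Gamma),\xi)\times\hA^{(2-m)(n-2)}$$
(Theorem \ref{main1}). The isomorphism exists in every characteristic and extends over every deformation of $X$.

The hypotheses are optimal. A complex cubic of dimension $n\ge3$ has a Fano scheme that is locally the Hilbert square of a hypersurface in a smooth $(n-1)$-fold if and only if its singular locus contains no line and no point of Hessian rank at most one (Theorem \ref{main3}). One consequence of Yamagishi's theorem does hold with no hypothesis at all: the germ $(F(X),\ell)$ depends only on $\xi$ and its formal neighborhood in $X$ (Theorem \ref{main2}). For fourfolds, we remove the assumption on planes from \cite{Y1} and prove that $F(X)$ is a fourfold with rational singularities exactly when $X$ has simple singularities (Corollary \ref{four}).

Theorem \ref{main1} is a special case of a result on smooth curves of any genus in varieties with hypersurface singularities (Theorem \ref{curves}), in which Hilbert schemes of any number of points appear. The construction is explicit. We write $X$ locally as $uv+g(z)=0$, intersect a nearby curve with $\{u=0\}$, and project the resulting finite scheme to $\{g=0\}$.

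The method comes from the theory of formal arcs. Grinberg--Kazhdan \cite{GK} and Drinfeld \cite{D} showed that the deformations of an arc not contained in the singular locus have a finite-dimensional model. The case $m=1$ of our Proposition \ref{hilbmodel} is an example in \cite{D}, and we follow Drinfeld's use of Weierstrass division. The idea that such models describe spaces of maps from complete curves is anticipated in \cite{GK} and used, for instance, in \cite{BNS}. What we add is the identification of the model with a Hilbert scheme of points, the fact that it depends only on $\xi$, and the observation that lines on cubics always satisfy the vanishing condition needed to pass from arcs to curves.

\section{Generalities on lines and polar varieties}\label{s2}

We work over an algebraically closed field $K$ of arbitrary characteristic. For a closed point $z$ of a scheme $Z$, we write $(Z,z)$ for the formal completion and call its isomorphism class the {\em singularity type}. The completion of affine $r$-space at the origin is $\hA^r$. Schemes of finite type over $K$ with isomorphic completions have a common \'etale neighborhood \cite[Cor.~2.6]{Ar}. To treat families, we fix a complete noetherian local ring $\Lambda$ with residue field $K$. Products and affine spaces are then taken over $\Lambda$. The main case is $\Lambda=K$.

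Let $X\subset\PP^{n+1}$, $n\ge2$, be defined by a nonzero cubic form $f$, and let $F(X)$ be the Hilbert scheme of lines on $X$. We give $\Sing(X)$ the scheme structure defined by $f$ and its partial derivatives. For a line $\ell\subset X$ we put
$$\xi_\ell=\ell\cap\Sing(X),\qquad N=\mathcal{H}om(I_\ell/I_\ell^2,\cO_\ell),$$
where $I_\ell$ is the ideal of $\ell$ in $X$. The following extends the classical computation for lines in the smooth locus \cite{AK}.

\begin{lem}\label{normal}
If $\ell\subset\Sing(X)$, then $\dim T_\ell F(X)=2n$. Otherwise $\xi_\ell$ has length $m\le2$, and
$$\dim T_\ell F(X)=2n-4+m,$$
$$H^1(N(-\xi_\ell))=0,\qquad h^0(N(-\xi_\ell))=(2-m)(n-2).$$
\end{lem}

\begin{proof}
We have $T_\ell F(X)=H^0(N)$, and $N$ is the kernel of the map $\cO_\ell(1)^n\to\cO_\ell(3)$ given by the derivatives of $f$ in the normal directions. These are quadrics with common zero scheme $\xi_\ell$. If they all vanish, then $h^0(N)=2n$. Otherwise $m\le2$ and the image is $\cO_\ell(3-m)$. Hence $N=\bigoplus_{i=1}^{n-1}\cO_\ell(d_i)$ with $d_i\le1$ and $\sum(1-d_i)=2-m$. In particular $d_i\ge m-1$ for all $i$, and the three formulas follow.
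\end{proof}

Let $p$ be a singular point of $X$. In coordinates with $p=[0:\dots:0:1]$ we have
$$f=x_{n+1}f_2(x_0,\dots,x_n)+f_3(x_0,\dots,x_n).$$
The Hessian $H_p(a,b)=\partial_a\partial_bf(p)$ is the polar form of $f_2$. We call its rank the {\em rank} of $p$. In every characteristic, the rank is at most one if and only if $f_2$ is the square of a linear form, possibly zero.

The lines on $X$ through $p$ are parametrized by $S_p=\{f_2=f_3=0\}\subset\PP^n$. On the line $\ell=\{[ty:s]\}$ given by $y\in S_p$, the subscheme $\xi_\ell$ is defined by
\begin{equation}\label{grad}
st\,df_2(y)+t^2\,df_3(y)=0.
\end{equation}
If $p$ has rank at most one, then $df_2(y)=0$, so $\xi_\ell$ contains the divisor $2p$.

For $a,b\in K^{n+2}$, we define the {\em polar variety}
$$\Gamma=\{f=\partial_af=\partial_bf=0\}\subset X,$$
with this scheme structure. It contains $\Sing(X)$. We call $\Gamma$ {\em admissible} at a singular point $p$ if $H_p(a,a)H_p(b,b)\ne H_p(a,b)^2$. Given finitely many singular points of rank at least two, a general polar variety is admissible at all of them. If $f$, $a$ and $b$ are lifted to $\Lambda$, the same equations define schemes $\cG\subset\cX\subset\PP^{n+1}_\Lambda$. We need the following form of the splitting lemma.

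\begin{lem}\label{split}
Suppose that $\Gamma$ is admissible at $p$. Then there are formal coordinates $u,v,z_1,\dots,z_{n-1}$ on $\PP^{n+1}_\Lambda$ at $p$ and a series $g\in\Lambda[[z]]$ such that
$$\cX=\{uv+g(z)=0\},\qquad\{\partial_af=\partial_bf=0\}=\{u=v=0\}.$$
\end{lem}

\begin{proof}
The vectors $a,b,p$ are independent. We may therefore work in an affine chart centered at $p$ with $\partial_a=\partial/\partial x_0$ and $\partial_b=\partial/\partial x_1$. Put $z=(x_2,\dots,x_n)$. By the implicit function theorem, after translating $x_0$ and $x_1$ by series in $z$, the ideal $(\partial_af,\partial_bf)$ equals $(x_0,x_1)$. With $g=f(0,0,z)$ we get $f-g=c_0x_0^2+c_1x_0x_1+c_2x_1^2$, where the $c_i$ are series and $c_1^2-4c_0c_2$ is a unit. By Hensel's lemma this binary form is a product of two independent linear forms $u,v$ in $x_0,x_1$ with coefficients in $\Lambda[[x_0,x_1,z]]$.
\end{proof}

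Thus $(\Gamma,p)$ is obtained from $(X,p)$ by deleting the term $uv$. Over $\CC$, a simple singularity of a fourfold gives the surface singularity of the same ADE-type, by the uniqueness part of the splitting lemma \cite[Ch.~I, Thm.~2.47]{GLS}.

We can now state the two structure theorems.

\begin{thm}\label{main1}
Let $X\subset\PP^{n+1}$ be a cubic hypersurface and $\ell\subset X$ a line not contained in $\Sing(X)$. Assume that the singular points of $X$ on $\ell$ have rank at least two, and let $\Gamma$ be a polar variety admissible at these points. If $m$ is the length of $\xi_\ell$, then
$$(F(X),\ell)\cong(\Hilb^m(\Gamma),\xi_\ell)\times\hA^{(2-m)(n-2)}.$$
More generally, for any lifts of $f,a,b$ to $\Lambda$, there is an isomorphism over $\Lambda$
$$(F(\cX/\Lambda),\ell)\cong(\Hilb^m(\cG/\Lambda),\xi_\ell)\times\hA^{(2-m)(n-2)}.$$
\end{thm}

\begin{thm}\label{main2}
Let $X,X'\subset\PP^{n+1}$ be arbitrary cubic hypersurfaces and let $\ell\subset X$, $\ell'\subset X'$ be arbitrary lines. Suppose that an isomorphism between the formal completions of $X$ along $\xi_\ell$ and of $X'$ along $\xi_{\ell'}$ takes $\xi_\ell$ onto $\xi_{\ell'}$. Then $(F(X),\ell)\cong(F(X'),\ell')$.
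\end{thm}

For example, the secant variety $X\subset\PP^5_\CC$ of the Veronese surface has local equation $uv+z_1^2=0$ along that surface, which contains no line. By Theorem \ref{main1}, $F(X)$ is locally the Hilbert square of a double plane. In particular its component of secant lines has multiplicity four.

The next theorem says exactly which cubics admit a description by Hilbert squares.

\begin{thm}\label{main3}
Let $K=\CC$ and $n\ge3$. For a cubic hypersurface $X\subset\PP^{n+1}$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every germ $(F(X),\ell)$ is isomorphic to a germ of the Hilbert square of the zero scheme of some function on a smooth scheme of pure dimension $n-1$.
\item[(b)] $\Sing(X)$ contains no line and no point of rank at most one.
\end{enumerate}
Suppose that these conditions hold, that $\Sing(X)$ is finite, and that $\Gamma$ is a general polar variety. Then $F(X)$ and $\Hilb^2(\Gamma)$ have the same set of singularity types. Moreover, $\ell\mapsto\xi_\ell$ is a bijection between their points of embedding dimension $2n-2$, and it preserves singularity types.
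\end{thm}

Among complex cubics of dimension at least three with isolated singularities, the only exceptions are therefore the cones and the cubics $x_{n+1}x_0^2+f_3(x_0,\dots,x_n)=0$.

\begin{cor}\label{four}
Let $X\subset\PP^5_\CC$ be any cubic hypersurface. Then $F(X)$ has pure dimension four and rational singularities if and only if $X$ has at worst simple singularities. In that case, whether or not $X$ contains a plane, the singularity types of $F(X)$ are exactly those of $\Hilb^2(\Gamma)$, where $\Gamma$ is a surface with the same configuration of ADE-singularities as $X$.
\end{cor}

Theorems \ref{main1} and \ref{main2} are proved in \S\ref{s3}, and the other two statements in \S\ref{s4}.

\section{Proof of the structure theorems}\label{s3}

The cubic enters the proof only through Lemma \ref{normal}, so we work in greater generality. Let $\cX$ be a flat projective $\Lambda$-scheme with closed fiber $X$, and let $C\subset X$ be a smooth connected projective curve. We assume that $X$ is formally a hypersurface of dimension $n\ge2$ at each point of $C$, and that $C\not\subset\Sing(X)$. Here $\Sing(X)$ is again defined by a local equation and its derivatives. By flatness, $\cX$ is also formally a hypersurface over $\Lambda$ at these points. Write
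$$\xi=C\cap\Sing(X)=\coprod_p\xi_p,\qquad m_p=\mathrm{length}\,\xi_p,$$
and let $N=\mathcal{H}om(I_C/I_C^2,\cO_C)$ be the normal sheaf of $C$ in $X$.

\begin{thm}\label{curves}
Assume that $H^1(C,N(-\xi))=0$ and that $\cX$ has a formal equation $uv+g_p(z)=0$ at each $p\in\xi$. Put $\cG_p=\{u=v=g_p=0\}$ and $r=h^0(C,N(-\xi))$. Then
$$(\Hilb(\cX/\Lambda),C)\cong\prod_{p\in\xi}(\Hilb^{m_p}(\cG_p/\Lambda),\xi_p)\times\hA^r.$$
\end{thm}

We regard formal completions as functors on local Artinian $\Lambda$-algebras $(A,\fm_A)$ with residue field $K$, as in \cite{S}. A morphism $D\to M$ is {\em smooth} if $D(A')\to D(A)\times_{M(A)}M(A')$ is onto for every small extension $A'\to A$, that is, every surjection with kernel of length one. All functors below commute with fiber products. Hence the lifts of a point along a small extension, if there are any, form a torsor under the tangent space, and morphisms are equivariant through their differentials.

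For $p\in\xi$, let $D_p$ be the functor of flat deformations of the formal branch $(C,p)$ inside $(\cX,p)$. Its tangent space is the completed stalk $\hN_p$. Concretely, choose formal coordinates $(t,x)=(t,x_1,\dots,x_n)$ such that $t$ is a uniformizer on $C$. Let $f\in\Lambda[[t,x]]$ be an equation of $\cX$, and let $x=\gamma(t)$ be the equation of $C$. Then
$$D_p(A)=\{x(t)\in A[[t]]^n\mid x\equiv\gamma\bmod\fm_A,\ f(t,x(t))=0\},$$
and $\hN_p$ is the kernel of $d_xf|_C:K[[t]]^n\to K[[t]]$. Differentiating $f(t,\gamma(t))=0$ shows that the image of this map is the ideal $(t^{m_p})$ of $\xi_p$.

\begin{dfn}
A {\em finite model} at $p$ is a smooth morphism $\Phi_p:D_p\to M_p$ such that $M_p$ is the formal spectrum of a complete noetherian local $\Lambda$-algebra and $\ker d\Phi_p=t^{m_p}\hN_p$.
\end{dfn}

\begin{prop}\label{global}
Suppose that $H^1(C,N(-\xi))=0$ and that a finite model is given at each $p\in\xi$. Then
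$$(\Hilb(\cX/\Lambda),C)\cong\prod_pM_p\times\hA^r,\qquad r=h^0(C,N(-\xi)).$$
\end{prop}

\begin{proof}
Restriction to the branches gives a morphism $\Phi$ from the left-hand side to $\prod M_p$, with $\ker d\Phi=H^0(N(-\xi))$. By \cite[Prop.~2.5]{S}, it suffices to show that $\Phi$ is smooth.

Let $A'\to A$ be a small extension, $C_A$ a deformation of $C$ over $A$, and $\zeta_p\in M_p(A')$ a lift of $\Phi_p(C_A)$ for each $p$. For an open set $U\subset C$, let $\mathcal{L}(U)$ be the set of flat lifts of $C_A|_U$ to $\cX_{A'}$ whose image under $\Phi_p$ is $\zeta_p$ for all $p\in U\cap\xi$. All flat lifts form a torsor under $N(U)$ if one exists. By the condition on $\ker d\Phi_p$, the set $\mathcal{L}(U)$ is then empty or a torsor under $N(-\xi)(U)$.

We claim that the sheaf $\mathcal{L}$ is locally nonempty. Away from $\xi$ this holds because $\cX$ and $C$ are smooth. At $p\in\xi$, the obstruction to lifting $C_A$ locally lies in $\mathrm{Ext}^1_{\cO_{X,p}}(I_{C,p},\cO_{C,p})$ (see \cite[\S6.4]{FG}), and its formation commutes with completion. Since $\Phi_p$ is smooth, the formal branch lifts. Thus the obstruction vanishes by faithful flatness, and $C_A$ lifts on a Zariski neighborhood of $p$. The stalk $N_p$ surjects onto $\hN_p/t^{m_p}\hN_p$, which is the tangent space of $M_p$. We can therefore correct the lift so that its image is $\zeta_p$.

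So $\mathcal{L}$ is a torsor under $N(-\xi)$. It has a global section because $H^1(N(-\xi))=0$.
\end{proof}

From now on we fix $p\in\xi$ and write $m=m_p$.

\begin{prop}\label{hilbmodel}
If $\cX$ has the equation $uv+g(z)=0$ at $p$, then there is a finite model $D_p\to(\Hilb^m(\cG_p/\Lambda),\xi_p)$.
\end{prop}

\begin{proof}
The number $m$ is the least order of vanishing on $C$ among $u$, $v$ and the $\partial g/\partial z_i$. We first arrange that $u$ has order $m$. If $v$ has order $m$, we exchange $u$ and $v$. If both have larger order, then some $\partial g/\partial z_i$ has order $m$. Let $e_i$ be the $i$-th unit vector and put
$$\tilde z=z+ve_i,\qquad\tilde u=u-\frac{g(z+ve_i)-g(z)}{v}.$$
Then $(\tilde u,v,\tilde z)$ are coordinates, $\tilde uv+g(\tilde z)=uv+g(z)$, and $\tilde z=z$ on $\xi_p$. Thus the pair $(\cG_p,\xi_p)$ is unchanged up to isomorphism. Since $\tilde u\equiv u-\partial g/\partial z_i\bmod v$, the function $\tilde u$ has order $m$ on $C$.

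\medskip
\noindent{\bf Case 1.} $m=1$. Take $t=u$. A point of $D_p(A)$ is a solution of $tv(t)+g(z(t))=0$. It is determined by $z(t)$, which is subject only to $g(z(0))=0$. Hence $z(t)\mapsto z(0)$ is a finite model $D_p\to\cG_p$.

\medskip
\noindent{\bf Case 2.} $m\ge2$. Neither $u$ nor $v$ is a uniformizer on $C$. We may thus write $z=(t,y)$, where $t$ is a uniformizer and $y=(y_1,\dots,y_{n-2})$. The coordinate ring of a flat deformation of $\xi_p$ in the $z$-space has the basis $1,t,\dots,t^{m-1}$. Its ideal is therefore $(\rho(t),y-\bar y(t))$, for a unique monic polynomial $\rho$ of degree $m$ and unique polynomials $\bar y_j$ of degree less than $m$. The deformation lies in $\cG_p$ if and only if
\begin{equation}\label{divides}
\rho(t)\ \text{ divides }\ g(t,\bar y(t)).
\end{equation}

Let $(u(t),v(t),y(t))\in D_p(A)$. By Weierstrass preparation and division, $u=\sigma\rho$ and $y=\bar y+\rho h$, with $\rho,\bar y$ as above and $\sigma$ a unit. The equation $uv+g(t,y)=0$ implies (\ref{divides}). We let $\Phi_p$ send this point to the subscheme with ideal
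$$(u(t),\,y-y(t))=(\rho(t),\,y-\bar y(t)).$$

Given lifts $\rho',\bar y'$ to $A'$ satisfying (\ref{divides}), choose any lifts $\sigma',h'$ and put
$$u'=\sigma'\rho',\qquad y'=\bar y'+\rho'h',\qquad v'=-g(t,y')/u'.$$
Then $v'$ lifts $v$, because $u(t)$ is not a zero divisor. This proves that $\Phi_p$ is smooth.

On $C$, the function $u$ divides $v$ and all $\partial g/\partial y_j$. Thus the projection $(\dot u,\dot v,\dot y)\mapsto(\dot u,\dot y)$ identifies $\hN_p$ with $K[[t]]^{n-1}$. A tangent vector leaves the above ideal unchanged exactly when $t^m$ divides $\dot u$ and $\dot y$. Hence $\ker d\Phi_p=t^m\hN_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Combine Propositions \ref{global} and \ref{hilbmodel}.
\end{proof}

For Theorem \ref{main2} we must also allow points of rank at most one. The next proposition is a form of the theorem of \cite{GK,D} for hypersurfaces. We give a proof because we need the condition on the differential.

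\begin{prop}\label{anymodel}
A finite model exists at every point $p\in\xi$.
\end{prop}

\begin{proof}
Choose coordinates $(t,v,y)$, with $y=(y_1,\dots,y_{n-1})$, such that $C=\{v=y=0\}$ in the closed fiber and $\lambda_0=(\partial f/\partial v)|_C$ has order $m$. Let $E(A)=\fm_A[[t]]^n$ be the set of all pairs $(v(t),y(t))$ deforming $C$ in the ambient space. Let $E_0\subset E$ be the subfunctor on which the $y_j$ are polynomials of degree less than $m$, and put $M=D_p\cap E_0$.

For each such $y$, induction along small extensions gives a unique $v\in\fm_A[[t]]$ for which $f(t,v,y)$ is a polynomial of degree less than $m$. The coefficients of this polynomial are functorial in $A$, so they are power series in the coefficients of $y$. Hence $M$ is a closed formal subscheme of $\hA^{m(n-1)}$.

Put $E_1(A)=\fm_A[[t]]^{n-1}$. For $(v,y)\in E_0(A)$ and $\eta\in E_1(A)$, define $P,R\in A[[t,\lambda,\mu]]$ by
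\begin{align*}
\lambda P&=f(t,v,y+\lambda\eta)-f(t,v,y),\\
\mu R&=f(t,v+\mu,y+\lambda\eta)-f(t,v,y+\lambda\eta).
\end{align*}
Modulo $\fm_A$, the series $P$ vanishes, and $R$ is independent of $\lambda$ and has no constant term. By the implicit function theorem, the equations $\lambda=R$ and $\mu=-P$ have a unique solution in the maximal ideal of $A[[t]]$. This solution reduces to $(\lambda_0,0)$. Using it, define
$$\Psi:E_0\times E_1\to E,\qquad((v,y),\eta)\mapsto(v+\mu,\,y+\lambda\eta).$$
The differential of $\Psi$ is
$$(\dot v,\dot y,\dot\eta)\mapsto(\dot v-d_yf|_C(\dot\eta),\ \dot y+\lambda_0\dot\eta),$$
which is bijective. All points of the source and the target lift along small extensions, so $\Psi$ is an isomorphism by induction on the length of $A$.

Since $\lambda P+\mu R=0$, the map $\Psi$ preserves the value of $f$. It therefore restricts to an isomorphism $M\times E_1\cong D_p$. The projection $D_p\to M$ is smooth. The kernel of its differential consists of the vectors whose $y$-component is divisible by $t^m$. As the $y$-component identifies $\hN_p$ with $K[[t]]^{n-1}$, this kernel is $t^m\hN_p$.
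\end{proof}

The model might seem to depend on the whole branch. The following analogue of Witt's theorem on quadratic forms shows that only $\xi_p$ matters. Here $\Lambda=K$.

\begin{lem}\label{witt}
Let $C$ and $C'$ be smooth formal branches in a hypersurface germ $(X,p)$. If they meet $\Sing(X)$ in the same subscheme, of finite length $m\ge1$, then an automorphism of $(X,p)$ takes $C$ to $C'$.
\end{lem}

\begin{proof}
Choose coordinates $(t,x)$ such that $t$ is a uniformizer on both branches and $C=\{x=0\}$. Then $C'=\{x=t^m\delta(t)\}$ for some $\delta\in K[[t]]^n$. Put $d=\delta(0)$. Let $Q$ be the quadratic part of $f(0,x)$, and put $B(x,x')=Q(x+x')-Q(x)-Q(x')$. Define $P(t,x,\lambda)$ by
$$\lambda P=f(t,x+\lambda\delta)-f(t,x).$$
Then $P(t,0,t^m)=0$, and the linear part of $P$ on $t=0$ is $B(x,d)+\lambda Q(d)$.

\medskip
\noindent{\bf Case 1.} $Q(d)\ne0$. The equation $P=0$ has a unique solution $\lambda(t,x)$ without constant term, and $\lambda(t,0)=t^m$. The map $(t,x)\mapsto(t,x+\lambda\delta)$ preserves $f$ and takes $C$ to $C'$. It is an automorphism, since its linear part on $t=0$ is the involution $x\mapsto x-B(x,d)d/Q(d)$.

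\medskip
\noindent{\bf Case 2.} $Q(d)=0$. Write $d_xf|_C=t^m\omega(t)$ and $d_xf|_{C'}=t^m\omega'(t)$. The linear forms $\omega(0)$ and $\omega'(0)=\omega(0)+B(d,\cdot)$ are nonzero. Choose $w\in K^n$ on which neither vanishes, and put $c(t)=\omega'(t)(w)$. Then
\begin{equation}\label{nonzero}
c(0)\ne0,\qquad c(0)\ne B(d,w).
\end{equation}
Define $R(t,x,\lambda,\mu)$ by
$$\mu R=f(t,x+\lambda\delta+\mu w)-f(t,x+\lambda\delta),$$
and consider the equations $c\lambda=R$, $c\mu=-P$. Their linear parts on $t=0$ are
\begin{equation}\label{linear}
c(0)\lambda=B(x+\lambda d,w)+\mu Q(w),\qquad c(0)\mu=-B(x,d).
\end{equation}
By (\ref{nonzero}), there is a unique solution $\lambda(t,x),\mu(t,x)$ without constant term. On $x=0$ it equals $(t^m,0)$, because $R(t,0,t^m,0)=t^mc$.

The map $(t,x)\mapsto(t,x+\lambda\delta+\mu w)$ takes $C$ to $C'$, and it preserves $f$ since $\lambda P+\mu R=0$. If $x$ lies in the kernel of its linear part on $t=0$, then $x=-\lambda d-\mu w$. The second equation of (\ref{linear}) gives $c(0)\mu=B(d,w)\mu$, so $\mu=0$. The first then gives $\lambda=0$. Thus $x=0$, and the map is an automorphism.
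\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Theorem \ref{main1} is Theorem \ref{curves} for $C=\ell$. The hypotheses and the value of $r$ are given by Lemmas \ref{normal} and \ref{split}.

For Theorem \ref{main2}, suppose first that $\xi_\ell=\ell$. Then $\xi_{\ell'}=\ell'$, and the claim holds because the infinitesimal deformations of a subscheme depend only on its formal neighborhood. Otherwise $\xi_\ell$ and $\xi_{\ell'}$ have the same finite length $m$. By Lemma \ref{witt}, we may assume that the given isomorphism takes the branches of $\ell$ to those of $\ell'$. The finite models $M_p$ of Proposition \ref{anymodel} then serve for both lines. By Proposition \ref{global} and Lemma \ref{normal}, both germs are isomorphic to $\prod M_p\times\hA^{(2-m)(n-2)}$.
\end{proof}

\section{Proof of the criterion}\label{s4}

In this section $K=\CC$ and $n\ge3$. We use two invariants of a germ $(Z,z)$ with maximal ideal $\fm$:
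$$e(z)=\dim\fm/\fm^2-(2n-4),\qquad\cQ(z)=\ker\bigl(\mathrm{Sym}^2(\fm/\fm^2)\to\fm^2/\fm^3\bigr).$$
The space $\cQ(z)$ consists of the quadratic parts of the equations of $Z$ in a minimal embedding. We first compute these invariants on a Hilbert square.

\begin{lem}\label{square}
Let $\Gamma=\{g=0\}$ in a smooth scheme $W$ of pure dimension $n-1$, and let $\zeta\in\Hilb^2(\Gamma)$ have ideal $I_\zeta\subset\cO_W$.
\begin{enumerate}
\item[(1)] If $g\in I_\zeta^2$, then $e(\zeta)=2$.
\item[(2)] If $g\notin I_\zeta^2$, then $(\Hilb^2(\Gamma),\zeta)$ is isomorphic to $\hA^{2n-4}$ or to $(\Gamma,q)\times\hA^{n-2}$ with $q\in\zeta$. In particular $e(\zeta)\le1$.
\item[(3)] If $\zeta$ is supported at one point, and $g$ has multiplicity at least four there, then the elements of $\cQ(\zeta)$ have a common linear factor. If moreover $g=t^r$ and $I_\zeta=(t^2,y)$ in local coordinates $(t,y)$, then $\cQ(\zeta)$ is zero or contains a nonzero square.
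\end{enumerate}
\end{lem}

\begin{proof}
In (1), the tangent space is $\mathrm{Hom}(I_\zeta/I_\zeta^2,\cO_\zeta)=T_\zeta\Hilb^2(W)$, of dimension $2n-2$. Part (2) is clear if $\zeta$ is reduced. So let $I_\zeta=(t^2,y)$ with $y=(y_1,\dots,y_{n-2})$. The germ is given by (\ref{divides}) with
$$\rho=t^2-w_1t-w_0,\qquad\bar y=\alpha+t\beta.$$

In (2), one of the monomials $t^2,t^3,y_j,ty_j$ occurs in $g$. After a substitution $y_j\mapsto y_j+t^2$ if necessary, $g(t,0)$ has order two or three. Let $h$ be the Weierstrass polynomial of $g(t,\alpha+t\beta)$. If $\deg h=2$, the condition is $\rho=h$, and $\alpha,\beta$ are free. If $\deg h=3$, a monic quadratic factor of $h$ is equivalent to a root $\tau$ of $h$. The germ is then
$$\{(\tau,\alpha,\beta)\mid g(\tau,\alpha+\tau\beta)=0\}\cong(\Gamma,q)\times\hA^{n-2}.$$

For (3), the two equations of the germ are the coefficients of the remainder of $g(t,\bar y)$ modulo $\rho$. A monomial $t^iy^J$ contributes terms of order at least $\lfloor i/2\rfloor+|J|$ in $w_0,w_1,\alpha,\beta$. When $i+|J|\ge4$, only $t^4$, $t^5$ and $t^3y_j$ contribute in order less than three. Their quadratic contributions are
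$$w_0^2+2w_0w_1t,\qquad w_0^2t,\qquad w_0\alpha_jt.$$
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Assume (b). Near the points of $\xi_\ell$, an admissible polar variety is the zero scheme of a function on a smooth $(n-1)$-fold. We can absorb the smooth factor in Theorem \ref{main1} by adding to $\xi_\ell$ a set of $2-m$ points on a disjoint copy of $\mathbb{A}^{n-2}\subset\mathbb{A}^{n-1}$. This gives (a).

Assume (a). Then $e\le2$ on $F(X)$, so $\Sing(X)$ contains no line by Lemma \ref{normal}. Suppose that a singular point $p$ has rank at most one, so that
$$f=c\,x_{n+1}x_0^2+f_3(x_0,\dots,x_n),\qquad c\in\{0,1\}.$$
We derive a contradiction.

By (\ref{grad}), every line on $X$ through $p$ has $\xi_\ell=2p$, and $df_3$ vanishes nowhere on $S_p$. A line joining two singular points lies on $X$, so $p$ is the only singular point. Put $Y=(S_p)_{\mathrm{red}}\subset F(X)$. By Lemma \ref{normal},
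\begin{equation}\label{gap}
e=2\ \text{ on }Y,\qquad e=0\ \text{ on }F(X)\setminus Y.
\end{equation}
If $c=0$, then $Y$ is a smooth cubic of dimension $n-1$. If $c=1$, the locus in $\{x_0=0\}$ where $f_3$ and $\partial f_3/\partial x_1,\dots,\partial f_3/\partial x_n$ vanish is disjoint from $\{\partial f_3/\partial x_0=0\}$, hence finite. In this case $Y=\{x_0=f_3=0\}$ is a reduced cubic of dimension $n-2$.

Next we compute $\cQ(\ell)$ at a smooth point $\ell$ of $Y$. Choose coordinates $s=x_{n+1}$, $t=x_n$ and $x=(x_0,\dots,x_{n-1})$ with $\ell=\{x=0\}$. Then
$$f=c\,sx_0^2+t^2L(x)+tQ(x)+R(x),$$
where $L,Q,R$ have degrees $1,2,3$. Here $L\ne0$, and $L$ is independent of $x_0$ if $c=1$. Substituting $x=s\alpha+t\beta$ gives the four equations of $F(X)$. Two have linear parts $L(\alpha)$ and $L(\beta)$. The other two have no linear part and show that
\begin{equation}\label{quadrics}
\cQ(\ell)=\bigl\langle\,c\alpha_0^2,\ 2c\alpha_0\beta_0+Q(\alpha)\,\bigr\rangle\quad\text{on}\quad\{L(\alpha)=L(\beta)=0\}.
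\end{equation}
The restriction of $Q$ to $\{L=cx_0=0\}$ is the second fundamental form of $Y$ at $\ell$. If $Y$ is smooth, its Gauss map is finite, so this form is nondegenerate for general $\ell$.

For any $\ell\in Y$, assumption (a) and \cite{Ar} identify an analytic neighborhood of $\ell$ with an open set $U$ in some $\Hilb^2(\Gamma)$, with $\Gamma$ as in Lemma \ref{square}. Let $U_2\subset U$ be the reduced locus where $e=2$. By (\ref{gap}), it is isomorphic to a neighborhood of $\ell$ in $Y$, and $e$ never equals $1$ on $U$.

\medskip
\noindent{\bf Case 1.} $(n,c)\ne(3,0)$, so that $\dim Y<2n-4$. Put $\Sigma=\{g=dg=0\}$. We claim that $U$ contains no reduced pair $\{q,q'\}$ with $q\in\Sigma$. Near such a pair, $\Hilb^2(\Gamma)$ is $\Gamma\times\Gamma$, and $e$ counts the points of the pair that lie in $\Sigma$. Since $e\ne1$, all points of $\Gamma$ near $q'$ lie in $\Sigma$, and then so do all points near $q$. This gives $\dim U_2\ge2n-4$, which proves the claim.

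Thus each $\zeta\in U_2$ is supported at one point $q\in\Sigma$, and $g\in I_\zeta^2$ by Lemma \ref{square}. If $g$ had multiplicity at most three at $q$, its leading form would vanish in the direction of $\zeta$. Then $\zeta$ would lie in the projectivized tangent cone of $\Gamma$. It would be a limit of reduced pairs $\{q,q'\}$, contrary to the claim. Conversely, if $g$ has multiplicity at least four at $q$, then $g\in I_\zeta^2$ for every length two subscheme $\zeta\subset W$ supported at $q$. So $U_2$ is open in a $\PP^{n-2}$-bundle over the locus of points of multiplicity at least four.

If $c=1$, then $\dim U_2=n-2$, and this description shows that $U_2$ is smooth. Since $\ell$ was arbitrary, $Y$ is smooth for either value of $c$. Now take $\ell\in Y$ general. By Lemma \ref{square}(3), the quadrics (\ref{quadrics}) have a common linear factor. If $c=0$, this is impossible because $Q|_{L=0}$ has rank $n-1\ge3$. If $c=1$, the factor must be $\alpha_0$. This is impossible because $Q|_{L=x_0=0}$ has rank $n-2\ge1$.

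\medskip
\noindent{\bf Case 2.} $(n,c)=(3,0)$. Take $\ell\in Y$ general and $U$ small. By (\ref{quadrics}), at every point of the surface $U_2$ the space $\cQ$ is spanned by one quadric of rank two. Since $\dim F(X)=2$ by (\ref{gap}), $\Gamma$ is a curve near the relevant points. The subschemes that meet a singular point of $\Gamma_{\mathrm{red}}$ or are tangent to $\Gamma_{\mathrm{red}}$ form a set of dimension at most one. Choose $\zeta\in U_2$ outside this set. At each point of $\zeta$, the function $g$ is a power of a local coordinate. If $\zeta$ is reduced, then $\cQ(\zeta)$ is spanned by squares. If it is not, then we may assume $I_\zeta=(t^2,y)$ and $g=t^r$, where $r\ge4$ since $e(\zeta)=2$, and Lemma \ref{square}(3) applies. In both cases $\cQ(\zeta)$ is zero or contains a nonzero square, a contradiction.

\medskip
This proves the equivalence. Now assume (b), let $\Sing(X)$ be finite, and let $\Gamma$ be a general polar variety. It is admissible at all singular points of $X$. By Bertini's theorem it is smooth of dimension $n-2$ elsewhere.

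By Lemma \ref{normal} and Theorem \ref{main1}, the map $\ell\mapsto\xi_\ell$ sends the points of $F(X)$ with $e=2$ to points of $\Hilb^2(\Gamma)$ of the same singularity type. It is injective because $\xi_\ell$ spans $\ell$. Conversely, let $\zeta\in\Hilb^2(\Gamma)$ have $e(\zeta)=2$. By Lemmas \ref{square} and \ref{split}, the equation $f=uv+g$ lies in the square of the ideal of $\zeta$ in $\PP^{n+1}$. Hence $\zeta\subset\Sing(X)$, and $f$ vanishes on a divisor of degree four on the line $\ell$ spanned by $\zeta$. So $\ell\subset X$ and $\xi_\ell=\zeta$. This proves the bijection.

All other singular germs of $F(X)$ and of $\Hilb^2(\Gamma)$ have the form $(\Gamma,p)\times\hA^{n-2}$ with $p\in\Sing(X)$, by Theorem \ref{main1} and Lemma \ref{square}(2). Each of them occurs on $\Hilb^2(\Gamma)$, at a pair consisting of $p$ and a smooth point. To see that it occurs on $F(X)$, we need a line with $\xi_\ell=p$.

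Every component of $S_p$ has dimension at least $n-2\ge1$, and only finitely many lines through $p$ contain another singular point. By (\ref{grad}), it suffices to show that $S_p\not\subset\{df_2=0\}$. Otherwise the dimension bound forces $f_2=x_0x_1$ in suitable coordinates. On each of the hyperplanes $x_0=0$ and $x_1=0$, the form $f_3$ then vanishes only along $x_0=x_1=0$. This gives $f_3\in(x_0^3,x_0x_1,x_1^3)$, so $X$ is singular along $x_0=x_1=0$. That contradicts the finiteness of $\Sing(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
Simple singularities of a fourfold are isolated and have rank at least three. If $X$ has only such singularities, Theorem \ref{main3} applies, and the general polar surface $\Gamma$ has the same ADE-types as $X$. The fourfold $\Hilb^2(\Gamma)$ has symplectic singularities \cite[\S2]{Y2}, and these are rational \cite[Prop.~1.3]{B}. Hence $F(X)$ has pure dimension four and rational singularities.

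Conversely, suppose that $F(X)$ has these two properties. It is the zero scheme of a section of a rank four bundle on a smooth eightfold, so it is Gorenstein. Its singularities are therefore canonical \cite[Cor.~5.24]{KM}. Outside codimension three, a canonical singularity is the product of an ADE surface singularity and a smooth germ \cite[Cor.~1.14]{R}. Thus $e\le1$ outside a subset of dimension at most one.

Let $p\in\Sing(X)$. Since $\dim S_p\ge2$, some line $\ell\in S_p$ has $e(\ell)\le1$. By Lemma \ref{normal}, $\xi_\ell=p$, so $p$ has rank at least two by (\ref{grad}). Theorem \ref{main1} gives $(F(X),\ell)\cong(\Gamma,p)\times\hA^2$. It follows that $(\Gamma,p)$ is a rational Gorenstein surface singularity, hence of type ADE. By Lemma \ref{split}, $(X,p)$ is simple.
\end{proof}

\begin{thebibliography}{BNS}
\bibitem[AK]{AK} A. Altman and S. Kleiman, {\em Foundations of the theory of Fano schemes}, Compositio Math. 34 (1977), 3--47.
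\bibitem[Ar]{Ar} M. Artin, {\em Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.
\bibitem[B]{B} A. Beauville, {\em Symplectic singularities}, Invent. Math. 139 (2000), 541--549.
\bibitem[BD]{BD} A. Beauville and R. Donagi, {\em La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris 301 (1985), 703--706.
\bibitem[BCL]{BCL} S. Boissi\`ere, P. Comparin and L. Li Bassi, {\em The Fano variety of lines on singular cyclic cubic fourfolds}, arXiv:2312.15317.
\bibitem[BHS]{BHS} S. Boissi\`ere, T. Heckel and A. Sarti, {\em The Fano variety of lines of a cuspidal cyclic cubic fourfold}, arXiv:2209.11022.
\bibitem[BNS]{BNS} A. Bouthier, B. C. Ng\^o and Y. Sakellaridis, {\em On the formal arc space of a reductive monoid}, Amer. J. Math. 138 (2016), 81--108.
\bibitem[D]{D} V. Drinfeld, {\em On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.
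\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, {\em Local properties and Hilbert schemes of points}, in: Fundamental Algebraic Geometry, Math. Surveys Monogr. 123, AMS, 2005.
\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen and E. Shustin, {\em Introduction to Singularities and Deformations}, Springer, 2007.
\bibitem[GK]{GK} M. Grinberg and D. Kazhdan, {\em Versal deformations of formal arcs}, Geom. Funct. Anal. 10 (2000), 543--555.
\bibitem[Ha]{Ha} B. Hassett, {\em Special cubic fourfolds}, Compositio Math. 120 (2000), 1--23.
\bibitem[He]{He} T. Heckel, {\em Fano schemes of lines on singular cubic hypersurfaces and their Picard schemes}, Ph.D. thesis, Leibniz Universit\"at Hannover, 2020.
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.
\bibitem[Le]{Le} C. Lehn, {\em Twisted cubics on singular cubic fourfolds -- On Starr's fibration}, arXiv:1504.06406.
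\bibitem[R]{R} M. Reid, {\em Canonical 3-folds}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 273--310.
\bibitem[S]{S} M. Schlessinger, {\em Functors of Artin rings}, Trans. Amer. Math. Soc. 130 (1968), 208--222.
\bibitem[Y1]{Y1} R. Yamagishi, {\em Singularities of Fano varieties of lines on singular cubic fourfolds}, arXiv:1712.03546.
\bibitem[Y2]{Y2} R. Yamagishi, {\em Symplectic resolutions of the Hilbert squares of ADE surface singularities}, arXiv:1709.05886.
\end{thebibliography}

\end{document}
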